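\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\newtheorem{ch}{}[subsection]

\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hh}{H}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\del}{\partial}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\lotimes}{\otimes^{\mathsf L}}

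\title[Restricting support varieties via Koszul complexes]
{Restricting cohomological support varieties\\ via Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watson proved that restriction of scalars along a local homomorphism replaces the cohomological support variety of a complex by its preimage under a linear map. We give a short, elementary proof that treats all local homomorphisms at once. Membership in the variety is tested by a Koszul complex whose differential is twisted by a cycle of degree one. The theorem then follows from one isomorphism of such complexes and Nakayama's lemma. The same isomorphism also leads to Watson's dimension inequality for maps of finite flat dimension.
\end{abstract}

\maketitle

\section*{Introduction}

Support varieties entered commutative algebra with the work of Avramov \cite{Avr89} and Avramov and Buchweitz \cite{AB00b} on complete intersections. They are now available over every noetherian local ring $R$, thanks to Jorgensen \cite{Jor02}, Avramov and Iyengar \cite{AI18}, and Pollitz \cite{Pol19,Pol21}. If the residue field is algebraically closed and $\widehat R\cong Q/I$ is a minimal Cohen presentation, then each object $M$ of $D^f(R)$, the derived category of complexes with finitely generated homology, determines a cone
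\[
\cV_R(M)\subseteq I/\m_QI.
\]

Bergh and Jorgensen \cite{BJ15} described how this cone changes along certain surjections of complete intersections. Watson \cite[Theorem A]{Wat25} settled the case of an arbitrary local map, and our purpose is to give a simpler proof of that theorem.

\begin{introthm}[Watson]\label{thmA}
Let $\varphi\colon R\to S$ be a local homomorphism of local rings whose residue fields are algebraically closed. Fix minimal Cohen presentations $\widehat R\cong Q/I$ and $\widehat S\cong Q'/J$ and a lift $\tilde\varphi\colon Q\to Q'$ of $\varphi$, and write $\cV_{\tilde\varphi}\colon I/\m_QI\to J/\m_{Q'}J$ for the induced map. If $M\in D^f(S)$ has finitely generated homology over $R$, then
\[
\cV_R(M)=\cV_{\tilde\varphi}^{-1}(\cV_S(M)).
\]
\end{introthm}

The proof in \cite{Wat25}, the only earlier one we know of, first shows that the statement is independent of the presentations and of the lift. It then uses a Cohen factorization \cite{AFH94} to reduce to surjective maps and weakly regular maps. These are treated separately, by means of change of rings theorems of Pollitz and \c{S}ega \cite{PS25} and of Avramov, Foxby, and Halperin \cite{AFH85}.

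Our proof needs none of these steps. A point of $I/\m_QI$ is the class of a cycle $z$ of degree one in the Koszul complex of $R$. It lies in $\cV_R(M)$ precisely when the Koszul complex of $M$, with its differential $\del$ replaced by $\del+z$, is not exact. Write $\{z\}$ for this change of differential. If $K$ and $L$ are the Koszul complexes over $S$ on generators of $\m_R$ and of $\m_S$, and $z'$ is the image of $z$ in $L$, then
\[
K\{z\}\otimes_SL\;\cong\;K\otimes_SL\{z'\}.
\]
By Nakayama's lemma the untwisted factors have no effect on exactness, and the theorem follows. We quote two results, neither of which involves $\varphi$: the description of $\cV_R(M)$ by hypersurfaces, from which Watson also starts, and Tate's resolution of the residue field of a hypersurface.

The ingredients have precedents. The closest is \cite{AI18}, where Avramov and Iyengar use Tate's construction, and its invariance when the cycle is changed by a boundary, to compare two hypersurfaces in a single ring. Section~\ref{s_twist} is a $\mathbb Z/2$-graded form of their argument. The isomorphism in Lemma~\ref{l_boundary} is the exponential used for Koszul matrix factorizations by Polishchuk and Vaintrob \cite[\S2.5]{PV12}. Computing supports on the Koszul complex of a ring is a theme of \cite{AI10}, and comparing two Koszul complexes through their tensor product is familiar from the theory of depth. What we add is Lemma~\ref{l_compare}, which applies this last device to the twisted complexes of two different rings.

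That lemma also gives the second result of Watson's paper \cite[Theorem B]{Wat25}, in which the residue fields are arbitrary.

\begin{introthm}[Watson]\label{thmB}
If $\varphi\colon R\to S$ is a local homomorphism of finite flat dimension, then $\dim\cV_R(R)\les\dim\cV_S(S)$.
\end{introthm}

Section~\ref{s_prelim} fixes notation and states the two quoted results. Section~\ref{s_twist} describes support varieties by twisted Koszul complexes. Theorem~\ref{thmA} is proved in Section~\ref{s_restriction}. Section~\ref{s_ffd}, which plays no part in that proof, deals with Theorem~\ref{thmB}.

\section{Preliminaries and Notation}\label{s_prelim}

\subsection{Complexes}
Rings are commutative and noetherian. For a local ring $(R,\m_R,k)$ and an $R$-complex $M$ we set $\widehat M=M\otimes_R\widehat R$. A \emph{minimal Cohen presentation} is an isomorphism $\widehat R\cong Q/I$ with $Q$ a complete regular local ring and $I\subseteq\m_Q^2$. Given one, $\tilde a$ denotes a lift to $Q$ of an element $a\in R$.

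A \emph{periodic complex} is a $\mathbb Z/2$-graded module with an odd endomorphism of square zero. A bounded complex is regarded as a periodic one by collecting its even terms and its odd terms. Tensor products follow the usual sign rule.

\subsection{Koszul complexes}
The Koszul complex $K=\Kos^A(x_1,\dots,x_d)$ is the exterior algebra over $A$ on elements $e_1,\dots,e_d$ of degree one, made a dg algebra by $\del e_i=x_i$. Each $x_i$ annihilates $\hh(K)$. The tensor product of two Koszul complexes is the Koszul complex on the concatenated sequence.

\begin{ch}\label{c_nak}
Suppose that $A$ is local, that all $x_i$ lie in $\m_A$, and that $C$ is a periodic complex with $\hh(C)$ finitely generated. Then
\[
K\otimes_AC\text{ is exact}\iff C\text{ is exact}.
\]
Indeed, for $d=1$ the complex $K\otimes_AC$ is the cone of multiplication by $x_1$ on $C$. Its homology is finitely generated, and vanishes if and only if $x_1$ acts bijectively on $\hh(C)$. By Nakayama's lemma this means $\hh(C)=0$. Now induct on $d$.
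\end{ch}

\begin{ch}\label{c_theta}
Let $K^R$ be the Koszul complex on minimal generators $x_1,\dots,x_d$ of $\m_R$. By minimality, every cycle of degree one lies in $\m_RK^R_1$. In a minimal Cohen presentation the $\tilde x_i$ form a regular system of parameters of $Q$, so their Koszul complex $K^Q$ resolves $k$. Flatness of completion and the connecting map for $0\to I\to Q\to\widehat R\to0$ give the standard isomorphism
\[
\theta_R\colon\hh_1(K^R)\cong\hh_1(K^Q\otimes_Q\widehat R)\cong I/\m_QI,
\qquad
\Big[\sum a_ie_i\Big]\longmapsto\Big[\sum\tilde a_i\tilde x_i\Big].
\]
\end{ch}

\begin{ch}\label{c_tate}
Let $\tilde z\in K^Q_1$ be an element with $f=\del\tilde z\ne0$. By Tate's theorem \cite[Theorem 4]{Tat57}, a free resolution of $k$ over $Q/(f)$ is given by
\[
\bigoplus_{j\ges0}t^{(j)}\,(K^Q/fK^Q),
\qquad
\del(t^{(j)}c)=t^{(j)}\del c+t^{(j-1)}\tilde zc,
\]
where $t^{(j)}$ is a symbol of degree $2j$ and $t^{(-1)}=0$.
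\end{ch}

\subsection{Cohomological support varieties}
Let $\widehat R\cong Q/I$ be a minimal Cohen presentation and let $E$ be the Koszul complex over $Q$ on minimal generators $f_1,\dots,f_n$ of $I$. For $M\in D^f(R)$, cohomological operators make $\Ext_E(\widehat M,\widehat M)\otimes_Qk$ a finitely generated graded module over $k[\chi_1,\dots,\chi_n]$. Its support is $\cV_R(M)$. This variety is empty if $\hh(M)=0$, and contains the origin otherwise.

\begin{ch}\label{c_hyper}
Assume that $k$ is algebraically closed, and view $\cV_R(M)$ in $k^n\cong I/\m_QI$. Pollitz \cite[\S5.2]{Pol21} proved that for $f\in I\smallsetminus\m_QI$,
\[
[f]\in\cV_R(M)\iff\Ext_{Q/(f)}(\widehat M,k)\text{ is unbounded}.
\]
One may replace this Ext by $\Tor^{Q/(f)}(k,\widehat M)$, of which it is the graded $k$-dual. In \cite{Jor02,AI18} a condition of this kind serves as the definition of the variety.
\end{ch}

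\section{Twisting Koszul Complexes by Cycles}\label{s_twist}

In this section we turn \ref{c_hyper} into a test that takes place over $R$ itself. Let $K$ be a Koszul complex over any ring and let $z\in K_1$ be a cycle. Left multiplication by $z$ has square zero and anticommutes with $\del$, so we obtain a periodic complex
\[
K\{z\}=(K,\ \del+z).
\]

\begin{lemma}\label{l_boundary}
If two cycles $z,z'\in K_1$ differ by a boundary, then $K\{z\}\cong K\{z'\}$.
\end{lemma}

\begin{proof}
Write $z'=z+\del w$ with $w\in K_2$. Adding one term of $w$ at a time, we may assume $w=ae_ie_j$. Then $w^2=0=w\,\del w$, so $u=1+w$ is an even, central unit with $\del u=u\,\del w$. For every $c\in K$ it follows that
\[
(\del+z)(uc)=u\,(\del c+(\del w)c+zc)=u\,(\del+z')(c).
\]
Thus multiplication by $u$ is an isomorphism $K\{z'\}\to K\{z\}$.
\end{proof}

\begin{lemma}\label{l_test}
Let $R$ be a local ring with algebraically closed residue field, and let $M$ be a bounded $R$-complex with $\hh(M)$ nonzero and finitely generated. For each cycle $z\in K^R_1$,
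\[
\theta_R[z]\in\cV_R(M)\iff K^R\{z\}\otimes_RM\text{ is not exact}.
\]
\end{lemma}

\begin{proof}
If $[z]=0$, then both sides hold, the right one by Lemma~\ref{l_boundary} and \ref{c_nak}.

Otherwise lift $z$ to $\tilde z\in K_1^Q$ and set $f=\del\tilde z$, so that $[f]=\theta_R[z]\neq0$. Put $N=K^R\otimes_R\widehat M$. By \ref{c_tate}, $\Tor^{Q/(f)}(k,\widehat M)$ is the homology of a complex whose term in degree $i$ is
\[
N_i\oplus N_{i-2}\oplus N_{i-4}\oplus\cdots.
\]
As $N$ is bounded, for $i\gg0$ this is the whole even or odd part of $N$, and the differential is $\del+z$. Hence
\[
\Tor_i^{Q/(f)}(k,\widehat M)\cong\hh_{i\bmod2}(K^R\{z\}\otimes_RM)\otimes_R\widehat R
\qquad\text{for }i\gg0.
\]
Since $\widehat R$ is faithfully flat over $R$, the claim follows from \ref{c_hyper}.
\end{proof}

\section{Restriction of Scalars}\label{s_restriction}

In this section we compare two twisted Koszul complexes over one ring, and deduce Theorem~\ref{thmA}.

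\begin{lemma}\label{l_compare}
Let $S$ be a local ring, and let $K$ and $L$ be the Koszul complexes on sequences $\mathbf x$ and $\mathbf y$ in $\m_S$. Let $\alpha\colon K_1\to L_1$ be an $S$-linear map with $\del\alpha=\del$, and let $z\in(\mathbf y)K_1$ be a cycle. Then $z-\alpha(z)$ is a boundary in $K\otimes_SL$, and for each bounded complex $M$ of finitely generated $S$-modules,
\[
K\{z\}\otimes_SM\text{ is exact}\iff L\{\alpha(z)\}\otimes_SM\text{ is exact}.
\]
\end{lemma}

\begin{proof}
Write $z=\sum a_ie_i$ with $a_i\in(\mathbf y)$. In $K\otimes_SL=\Kos^S(\mathbf x,\mathbf y)$ we have
\[
z-\alpha(z)=\sum a_i\,\big(e_i-\alpha(e_i)\big).
\]
This is a boundary, because each $e_i-\alpha(e_i)$ is a cycle and $(\mathbf y)$ annihilates the homology. Lemma~\ref{l_boundary} now gives
\[
K\{z\}\otimes_SL=(K\otimes_SL)\{z\}\cong(K\otimes_SL)\{\alpha(z)\}=K\otimes_SL\{\alpha(z)\}.
\]
Tensor with $M$, and use \ref{c_nak} to remove the factor $L$ on the left and the factor $K$ on the right.
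\end{proof}

\begin{chunk}\label{c_setup}
Let $\varphi\colon R\to S$ be a local homomorphism. Let $K^R$ and $K^S$ have generators $e_i$ and $e'_j$, with $\del e_i=x_i$ and $\del e'_j=y_j$. Choose $c_{ij}\in S$ with $\varphi(x_i)=\sum_jc_{ij}y_j$, and set
\[
K=K^R\otimes_RS,\qquad L=K^S,\qquad\alpha(e_i)=\sum_jc_{ij}e'_j.
\]
Then $\del\alpha=\del$. For a cycle $z\in K_1^R$ we also write $z$ for its image in $K_1$. This image lies in $\m_SK_1=(\mathbf y)K_1$ by \ref{c_theta}, so Lemma~\ref{l_compare} applies to it.
\end{chunk}

\begin{theorem}\label{t_main}
Under the hypotheses of Theorem~\ref{thmA}, one has $\cV_R(M)=\cV_{\tilde\varphi}^{-1}(\cV_S(M))$.
\end{theorem}

\begin{proof}
Represent $M$ by a bounded complex of finitely generated $S$-modules. We may assume $\hh(M)\ne0$, as otherwise both sides are empty. Every point of $I/\m_QI$ has the form $\theta_R[z]$ for a cycle $z=\sum a_ie_i$ in $K^R_1$. In the notation of \ref{c_setup},
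\begin{equation}\label{eq_natural}
\cV_{\tilde\varphi}(\theta_R[z])
=\Big[\sum_i\tilde\varphi(\tilde a_i)\,\tilde\varphi(\tilde x_i)\Big]
=\Big[\sum_{i,j}\tilde\varphi(\tilde a_i)\,\tilde c_{ij}\tilde y_j\Big]
=\theta_S[\alpha(z)].
\end{equation}
The middle equality holds in $J/\m_{Q'}J$ because $\tilde\varphi(\tilde a_i)\in\m_{Q'}$ and $\tilde\varphi(\tilde x_i)-\sum_j\tilde c_{ij}\tilde y_j\in J$. Since $K^R\{z\}\otimes_RM=K\{z\}\otimes_SM$, we conclude that
\begin{align*}
\theta_R[z]\in\cV_R(M)
&\iff K\{z\}\otimes_SM\text{ is not exact}&&\text{by Lemma~\ref{l_test}}\\
&\iff L\{\alpha(z)\}\otimes_SM\text{ is not exact}&&\text{by Lemma~\ref{l_compare}}\\
&\iff\cV_{\tilde\varphi}(\theta_R[z])\in\cV_S(M)&&\text{by Lemma~\ref{l_test} and \eqref{eq_natural}.}\qedhere
\end{align*}
\end{proof}

\begin{remark}
The independence of choices established in \cite[Lemma 3.1]{Wat25} comes out as a by-product. By Lemma~\ref{l_test} and \eqref{eq_natural}, the isomorphisms $\theta_R$ and $\theta_S$ carry the varieties to subsets of $\hh_1(K^R)$ and $\hh_1(K^S)$ that do not depend on the Cohen presentations, and they carry $\cV_{\tilde\varphi}$ to the map $[z]\mapsto[\alpha(z)]$, which does not involve $\tilde\varphi$.
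\end{remark}

\begin{example}
The two complexes compared in Lemma~\ref{l_compare} need not have isomorphic homology. Map $R=k[x]/(x^2)$ to $S=k[y]/(y^{2r})$ by $x\mapsto y^r$, and take $z=xe$. Then $\alpha(z)=y^{2r-1}e'$, and the two periodic complexes are
\[
M\xrightarrow{\ y^r\ }M\xrightarrow{\ y^r\ }M
\qquad\text{and}\qquad
M\xrightarrow{\ y\ }M\xrightarrow{\ y^{2r-1}\ }M.
\]
For $M=S/(y^c)$ with $0<c<2r$, the homology in each parity has length $\min\{c,2r-c\}$ for the first and length $1$ for the second. For $M=S$ both are exact.
\end{example}

\section{Maps of Finite Flat Dimension}\label{s_ffd}

In this section we prove Theorem~\ref{thmB}. The residue fields $k$ of $R$ and $\ell$ of $S$ are now arbitrary, so we twist by a generic cycle instead of testing one point at a time. We quote two more standard results: the chain level construction of the cohomological operators, and the minimality of acyclic closures.

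\begin{chunk}\label{c_generic}
Choose cycles $z_1,\dots,z_n$ whose classes form a basis of $\hh_1(K^R)$. Write $R[\chi]=R[\chi_1,\dots,\chi_n]$ and set
\[
X_R=(K^R\otimes_RR[\chi])\{\zeta\},\qquad\zeta=\sum\chi_iz_i.
\]
Multiplication by $e_i$ is a nullhomotopy for $x_i$ on $X_R$, so $\hh(X_R)$ is a finitely generated $k[\chi]$-module. We claim that its Krull dimension is $\dim\cV_R(R)$.

Lift $z_i$ to $\tilde z_i\in K^Q_1$. The elements $f_i=\del\tilde z_i$ minimally generate $I$, and their Koszul complex $E$ acts on the resolution $K^Q$ of $k$ through the $\tilde z_i$. By \cite[4.3.1]{Pol21}, $\cV_R(R)$ is the support of $\Ext_E(k,\widehat R)$. By \cite{AB00a} (see also \cite[\S3]{Pol19}), this $Q[\chi]$-module is the homology of
\[
Q[\chi]\otimes_Q\Hom_Q(K^Q,\widehat R)
\quad\text{with differential}\quad
1\otimes\del+\sum\chi_i\otimes\Hom(\tilde z_i,\widehat R).
\]
As a dg $K^Q$-module, $\Hom_Q(K^Q,Q)$ is a shift of $K^Q$. So the displayed complex, graded by parity, is $X_R\otimes_R\widehat R$ up to a shift and a substitution $\chi\mapsto\pm\chi$. This proves the claim, since $\hh(X_R)\otimes_R\widehat R=\hh(X_R)$.
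\end{chunk}

The next lemma is known: it is the injectivity statement that \cite{Wat25} takes from \cite{AFH85}. We include a proof, by an argument with divided powers that goes back to Avramov \cite{Avr77}.

\begin{lemma}\label{l_injective}
In the notation of \ref{c_setup} and \ref{c_generic}, if $\varphi$ has finite flat dimension, then the classes of $\alpha(z_1),\dots,\alpha(z_n)$ in $\hh_1(K^S)$ are linearly independent over $\ell$.
\end{lemma}

\begin{proof}
Let $U$ be the acyclic closure of $k$ over $R$. This free resolution is obtained from $K^R$ by adjoining divided power variables $t_i$ with $\del t_i=z_i$, and then variables of higher degree. By the theorem of Gulliksen and Schoeller \cite[6.3.5]{Avr98}, $\del U\subseteq\m_RU$. Hence $W=U\otimes_RK^S$ satisfies $\del W\subseteq\m_SW$. Moreover, $\hh(W)=\Tor^R(k,K^S)$ is bounded, by the hypothesis on $\varphi$.

Suppose that $\sum s_i\alpha(z_i)$ is a boundary, where $s_i\in S$ and, say, $s_1$ is a unit. By Lemma~\ref{l_compare}, $\sum s_iz_i=\del w$ for some $w$ of degree two in $K\otimes_SL\subseteq W$. Then $v=\sum s_it_i-w$ is a cycle, and so is each divided power $v^{(r)}$. The coefficient of $t_1^{(r)}$ in $v^{(r)}$ is the unit $s_1^r$, so $v^{(r)}$ is not a boundary. Thus $\hh_{2r}(W)\ne0$ for all $r\ges1$, a contradiction.
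\end{proof}

\begin{lemma}\label{l_descent}
Let $A\to B$ be a local homomorphism of finite flat dimension, and let $C$ be a periodic complex of finitely generated free $A$-modules. If $C\otimes_AB$ is exact, then so is $C$.
\end{lemma}

\begin{proof}
View $C$ as an unbounded complex of period two, and let $F\to B$ be a bounded flat resolution over $A$. Its cone is bounded and exact, and the terms of $C$ are free, so
\[
C\lotimes_AB\simeq C\otimes_AF\simeq C\otimes_AB\simeq0.
\]
Hence $C\lotimes_AB/\m_B\simeq0$, and therefore $C\lotimes_AA/\m_A\simeq0$. Since $\hh(K^A)$ has finite length, it follows that $K^A\otimes_AC$ is exact. Now apply \ref{c_nak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{l_injective}, we may construct $X_S$ from a list of $m\ges n$ cycles that begins with $\alpha(z_1),\dots,\alpha(z_n)$. With $S[\chi]=S[\chi_1,\dots,\chi_n]$, set
\[
Y=X_S/(\chi_{n+1},\dots,\chi_m)X_S=(K^S\otimes_SS[\chi])\{\alpha(\zeta)\}.
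\]
The variables $\chi_{n+1},\dots,\chi_m$ form a regular sequence on $X_S$, so the long exact sequences in homology give $\Supp\hh(Y)\subseteq\Supp\hh(X_S)$.

Let $\q$ be a prime of $S[\chi]$ containing $\m_S$, and let $\p$ be its contraction to $R[\chi]$. The local map $A=R[\chi]_\p\to B=S[\chi]_\q$ has finite flat dimension. If $Y_\q$ is exact, then so is $(X_R)_\p\otimes_AB$, by Lemma~\ref{l_compare} applied over $B$ with $z=\zeta$ and $M=B$. In that case $(X_R)_\p$ is exact by Lemma~\ref{l_descent}.

Thus $\Supp\hh(Y)$ contains the preimage of $\Supp\hh(X_R)$ under $\Spec\ell[\chi]\to\Spec k[\chi]$. Extension of the ground field preserves dimension, so \ref{c_generic} yields
\[
\dim\cV_R(R)=\dim\hh(X_R)\les\dim\hh(Y)\les\dim\hh(X_S)=\dim\cV_S(S).\qedhere
\]
\end{proof}

\end{document}
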